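\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of the Euler Characteristic Approximation for Non-centered Smooth Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth Gaussian random field with unit variance and arbitrary mean on a compact rectangle. Cheng (2015) proved that the probability that $X$ reaches level $u$ agrees with the expected Euler characteristic of the excursion set up to a relative error $o(e^{-\alpha u^2})$. We give a short proof under weaker hypotheses. Taylor's formula shows that at every critical point contributing to the error, the $C^2$ norm of a regression residual is at least a constant times $u$. Fatou's lemma bounds the expected number of such points, and no Kac--Rice formula is needed. The only results quoted in the proof are the Morse formula and Fernique's theorem. The argument also applies to compact manifolds without boundary and to convex bodies with smooth boundary.
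\end{abstract}

\section{Introduction}

Let $X=\{X(t):t\in T\}$ be a smooth Gaussian random field with unit variance, let $A_u(X,T)=\{t\in T:X(t)\ge u\}$, and let $\chi$ denote the Euler characteristic. The expected Euler characteristic approximation states that, for some $\alpha>0$,
\begin{equation}\label{Eq:approx}
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}=\E\{\chi(A_u(X,T))\}\big(1+o(e^{-\alpha u^2})\big)\qquad\text{as }u\to\infty.
\end{equation}
Its background and applications are described in Adler and Taylor (2007) and Aza\"is and Wschebor (2009). For centered fields it was proved by Takemura and Kuriki (2002) when the Karhunen--Lo\`eve expansion is finite, and by Taylor, Takemura and Adler (2005) in general. Cheng (2015, Theorem 2.6) proved it for non-centered fields on rectangles.

Two methods are available for fields of this generality. The first bounds second moments of the numbers of local maxima by two-point Kac--Rice formulae [Aza\"is and Delmas (2002), Cheng (2015, 2023), Cheng and Xiao (2016)]. It requires estimates of Gaussian densities that degenerate on the diagonal, and a separate analysis of adjacent faces of $T$. The second method uses first moments only [Taylor et al. (2005), Aza\"is and Wschebor (2008)], and its error estimates are given there for centered fields. It recognizes the global maximizer among the critical points through the supremum of a regression residual divided by one minus the correlation. This quotient is singular on the diagonal. After analyzing the singularity, one applies a Kac--Rice formula with weights depending on the whole path and bounds the conditional tail of the supremum.

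In this paper we prove \eqref{Eq:approx} for non-centered fields by a shorter route. We take two ideas from Taylor et al. (2005), which is the closest earlier work: the error is bounded by the number of critical points other than the global maximizer, and the height at a point is independent of the residual. The simplification comes from the following two steps.

First, we use the plain $C^2$ norm of the residual. At a critical point that contributes to the error, this norm dominates the $C^2$ norm of the entire field (Lemma \ref{Lem:spurious}). This one inequality controls both the height and the Hessian determinant. It holds on every face, does not involve the mean, and requires no singular field.

Second, we count critical points by an inequality that follows from Fatou's lemma (Lemma \ref{Lem:count}). It replaces the Kac--Rice formula and all conditioning on null events, and it also shows that $X$ is a Morse function. The device is a one-sided form of the counting integral of Kac (1943). Its use to exclude degenerate zeros follows the local time argument of Armentano, Aza\"is and Le\'on (2023, Proposition 2.1). We also mention Cheng, He and Shi (2026), who use regression and Gaussian tail bounds for derivatives in a different problem, the shape of a cluster around a high peak.

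Theorem \ref{Thm:main} below contains Theorem 2.6 of Cheng (2015), and it needs neither the H\"older condition nor the non-degeneracy of second derivatives assumed there. Theorem \ref{Thm:other} gives the extension to other parameter sets, which is stated without proof as Theorem 2.7 in that paper. Unlike Taylor et al. (2005), we do not optimize $\alpha$ in general. For manifolds without boundary, Remark \ref{Rem:rate} recovers their exponent for an arbitrary mean.

\section{Approximation of the Excursion Probability}

\subsection{Gaussian Fields on Rectangles}

Let $T=\prod_{i=1}^N[a_i,b_i]$ with $a_i<b_i$. For $f\in C^2(T)$, write $f_i=\partial f/\partial t_i$ and
\[
\|f\|=\max_{t\in T}\max\big\{|f(t)|,\ |\nabla f(t)|,\ |\nabla^2f(t)|\big\},
\]
where $|\cdot|$ is the Euclidean norm or the operator norm. Let $X$ be a Gaussian field on $T$ with unit variance and arbitrary mean, and put $r_t(s)=\Cov(X(t),X(s))$. We assume the following.

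\begin{itemize}
\item[({\bf A}1).] The sample paths of $X$ belong to $C^2(T)$ almost surely.
\item[({\bf A}2).] The matrix $\Cov(\nabla X(t))$ is non-singular for every $t\in T$, and $r_t(s)<1$ whenever $s\ne t$.
\end{itemize}

Condition ({\bf H}1) of Cheng (2015) is ({\bf A}1) together with a mean-square H\"older bound on the second derivatives. His condition ({\bf H}2) requires the values and the first and second derivatives at any two distinct points to be jointly non-degenerate, so it implies ({\bf A}2). Throughout, $C$ denotes a finite constant that may change from line to line and does not depend on $s$, $t$, $u$ or the sample path.

The rectangle is the disjoint union of finitely many faces. On a face $J$ of dimension $k$, the coordinates in a set $\sigma(J)$ of size $k$ range over their open intervals, and each other coordinate is fixed at an endpoint. Let $\nabla f_{|J}$ and $\nabla^2f_{|J}$ be the gradient and Hessian in the coordinates $\sigma(J)$. A point $t\in J$ is \emph{critical} for $f$ if $\nabla f_{|J}(t)=0$. It is \emph{outward} if
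\[
\langle\nabla f(t),s-t\rangle\le0\qquad\text{for all }s\in T.
\]
Outward points are critical, and every maximizer of $f$ is outward. A vertex is always critical; for $k=0$, the empty determinant is $1$ and integration over $J$ means evaluation.

We quote two classical results. The first is the \emph{Morse formula} [Adler and Taylor (2007), Corollary 9.3.5 and Section 9.4]. Suppose that $f\in C^2(T)$ and that, at every critical point $t$ in every face $J$,
\begin{equation}\label{Eq:regular}
\det\nabla^2f_{|J}(t)\ne0,\qquad f(t)\ne u,\qquad f_j(t)\ne0\ \text{ for all }j\notin\sigma(J).
\end{equation}
Then there are finitely many critical points, and
\begin{equation}\label{Eq:Morse}
\chi(A_u(f,T))=\sum_J\ \sum_{\substack{t\in J\text{ outward}\\ f(t)>u}}\sgn\det\big(-\nabla^2f_{|J}(t)\big).
\end{equation}
By the implicit function theorem, this sum is locally constant on the open subset of $C^2(T)$ defined by \eqref{Eq:regular}, so it is a measurable function of $f$.

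The second is \emph{Fernique's theorem} [Fernique (1970)]: if $\xi_1,\xi_2,\ldots$ are jointly Gaussian and $S=\sup_n|\xi_n|$ is almost surely finite, then $\E e^{aS^2}<\infty$ for some $a>0$. Centering is not needed, since the means are medians and are therefore bounded. The norm $\|X\|$ is such a supremum, so
\begin{equation}\label{Eq:Fernique}
\E e^{a\|X\|^2}<\infty\qquad\text{for some }a>0.
\end{equation}

In particular, dominated convergence shows that $X(t)$ and $\nabla X(t)$ are continuous in $L^2$, and that $\xi\mapsto\Cov(\xi,X(\cdot))$ is a bounded linear map from $L^2$ to $C^2(T)$. Differentiating $\Var X(t)=1$ gives
\begin{equation}\label{Eq:orth}
\nabla r_t(t)=\Cov(X(t),\nabla X(t))=0.
\end{equation}
By ({\bf A}2) and compactness, $\La_J(t)=\Cov(\nabla X_{|J}(t))$ is uniformly positive definite. Hence the densities of $\nabla X_{|J}(t)$, $t\in J$, are uniformly bounded.

For $t\in J$, define the \emph{residual field}
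\[
Y_t(s)=X(s)-r_t(s)X(t)-\Cov\big(X(s),\nabla X_{|J}(t)\big)\La_J(t)^{-1}\nabla X_{|J}(t),\qquad s\in T.
\]
By \eqref{Eq:orth}, the field $Y_t$, the variable $X(t)$ and the vector $\nabla X_{|J}(t)$ are pairwise uncorrelated. Being jointly Gaussian, they are \emph{mutually independent}. The preceding paragraph also shows that $t\mapsto Y_t$ is continuous from $J$ to $C^2(T)$, and that
\begin{equation}\label{Eq:norms}
\|r_t\|\le C,\qquad \|Y_t\|\le C\|X\|.
\end{equation}

The proof has two parts. Lemmas \ref{Lem:count} and \ref{Lem:Morse} count critical points and justify the use of \eqref{Eq:Morse}. Lemmas \ref{Lem:corr} and \ref{Lem:spurious} show that $\|Y_t\|$ is large at the points that cause the error.

\begin{lemma}\label{Lem:count}
Let $J$ be a face, and let $w:J\to[0,\infty)$ be a jointly measurable random function with lower semicontinuous paths. Suppose that $w(t)$ is independent of $\nabla X_{|J}(t)$ for each $t\in J$. Then
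\[
\sum_{t\in J\text{ critical}}\frac{w(t)}{|\det\nabla^2X_{|J}(t)|}
\]
is bounded by a random variable of expectation at most $C\int_J\E w(t)\,dt$, where $C$ does not depend on $w$. Here $0/0=0$ and $x/0=\infty$ for $x>0$.
\end{lemma}

\begin{proof}
The claim is trivial for a vertex. Let $k=\dim J\ge1$, let $\omega_k$ be the volume of the unit ball of $\R^k$, and put
\[
I_\ep=\frac1{\omega_k\ep^k}\int_Jw(s)\one\{|\nabla X_{|J}(s)|<\ep\}\,ds,\qquad \ep=1,\tfrac12,\tfrac13,\ldots
\]
Independence and the bound on the densities give $\E I_\ep\le C\int_J\E w(s)\,ds$. By Fatou's lemma, $\E\liminf_{\ep\to0}I_\ep$ satisfies the same bound.

Now fix a sample path, finitely many critical points in $J$, and disjoint balls in $J$ around them. In the ball around $t$, substitute $s=t+\ep z$. As $\ep\to0$, we have $\ep^{-1}\nabla X_{|J}(t+\ep z)\to\nabla^2X_{|J}(t)z$ and $\liminf w(t+\ep z)\ge w(t)$. By Fatou's lemma again, the lower limit of the contribution of this ball to $I_\ep$ is at least
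\[
\frac{w(t)}{\omega_k}\Vol\big\{z\in\R^k:|\nabla^2X_{|J}(t)z|<1\big\}=\frac{w(t)}{|\det\nabla^2X_{|J}(t)|}.
\]
The equality also holds for a singular Hessian, because the set then contains an infinite cylinder. So every finite part of the sum, and hence the whole sum, is at most $\liminf_{\ep\to0}I_\ep$.
\end{proof}

\begin{lemma}\label{Lem:Morse}
For each $u\in\R$, the field $X$ satisfies \eqref{Eq:regular} almost surely.
\end{lemma}

\begin{proof}
With $w=1$, the sum in Lemma \ref{Lem:count} is almost surely finite, so no critical point has a singular Hessian. Next let $\xi(t)$ be either $X(t)-u$ or, for some $j\notin\sigma(J)$,
\[
X_j(t)-\Cov\big(X_j(t),\nabla X_{|J}(t)\big)\La_J(t)^{-1}\nabla X_{|J}(t).
\]
The latter equals $X_j(t)$ at critical points. In both cases $\xi$ has continuous paths, and $\xi(t)$ is a non-degenerate Gaussian variable independent of $\nabla X_{|J}(t)$. Apply Lemma \ref{Lem:count} with $w(t)=\one\{|\xi(t)|<\eta\}$. As $\eta\to0$, the bound $C\int_J\P\{|\xi(t)|<\eta\}\,dt$ tends to $0$. A critical point with $\xi(t)=0$ would contribute the same positive amount to the sum for every $\eta$, so almost surely there is none.
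\end{proof}

\begin{lemma}\label{Lem:corr}
There is a constant $c>0$ such that $1-r_t(s)\ge c|s-t|^2$ for all $s,t\in T$.
\end{lemma}

\begin{proof}
We have $2(1-r_t(s))=\Var(X(s)-X(t))$. If the claim fails, there are $s_n\ne t_n$ such that the variance of $D_n=(X(s_n)-X(t_n))/|s_n-t_n|$ tends to $0$. Along a subsequence, $s_n\to s$, $t_n\to t$ and $(s_n-t_n)/|s_n-t_n|\to e$. Then $D_n$ converges to $(X(s)-X(t))/|s-t|$ if $s\ne t$, and to $\langle\nabla X(t),e\rangle$ if $s=t$. Since $|D_n|\le\|X\|$, the convergence holds in $L^2$. Both limits have positive variance by ({\bf A}2), a contradiction.
\end{proof}

Call $t$ \emph{spurious} if it is outward for $X$ and $X(s)\ge X(t)$ for some $s\in T\setminus\{t\}$.

\begin{lemma}\label{Lem:spurious}
There is a constant $K$ such that $\|X\|\le K\|Y_t\|$ at every spurious point $t$ with $X(t)>0$.
\end{lemma}

\begin{proof}
Since $t$ is critical, $X=X(t)r_t+Y_t$. By \eqref{Eq:orth}, $\nabla Y_t(t)=\nabla X(t)$, so $t$ is outward for $Y_t$ as well. Taylor's formula on the segment from $t$ to $s$ therefore gives $Y_t(s)-Y_t(t)\le\frac12\|Y_t\||s-t|^2$. Choose $s\ne t$ with $X(s)\ge X(t)$. By Lemma \ref{Lem:corr},
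\begin{equation}\label{Eq:Taylor}
0\le X(s)-X(t)=-X(t)(1-r_t(s))+Y_t(s)-Y_t(t)\le\big(-cX(t)+\tfrac12\|Y_t\|\big)|s-t|^2.
\end{equation}
Thus $X(t)\le\|Y_t\|/(2c)$, and \eqref{Eq:norms} yields $\|X\|\le X(t)\|r_t\|+\|Y_t\|\le K\|Y_t\|$.
\end{proof}

We are ready to prove the approximation.

\begin{theorem}\label{Thm:main}
Let $X$ be a unit-variance Gaussian random field with arbitrary mean on a compact rectangle $T$, satisfying $({\bf A}1)$ and $({\bf A}2)$. Then there are constants $C,\beta>0$ such that, for all $u>0$,
\begin{equation}\label{Eq:main}
\E\Big|\chi(A_u(X,T))-\one\Big\{\sup_{t\in T}X(t)\ge u\Big\}\Big|\le Ce^{-\beta u^2}\sup_{t\in T}\P\{X(t)\ge u\}.
\end{equation}
Consequently, \eqref{Eq:approx} holds for every $\alpha\in(0,\beta)$.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem:Morse}, formula \eqref{Eq:Morse} holds for $X$ almost surely. If $\sup_TX<u$, the sum is empty. Otherwise, choose a maximizer of $X$. By \eqref{Eq:regular}, it lies strictly above $u$ and its Hessian along its face is negative definite, so it contributes $+1$. Every other term is $\pm1$ and comes from a spurious point. Hence
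\begin{equation}\label{Eq:error}
\Big|\chi(A_u(X,T))-\one\Big\{\sup_TX\ge u\Big\}\Big|\le\sum_J\#\{t\in J:t\text{ is spurious},\ X(t)>u\}.
\end{equation}

Fix a face $J$ of dimension $k$, and put
\[
W_t=K\|Y_t\|,\qquad w(t)=\one\{X(t)>u\}\,W_t^k\,\one\{W_t>u\}.
\]
The function $w$ is lower semicontinuous, and $w(t)$ is independent of $\nabla X_{|J}(t)$. At a point counted in \eqref{Eq:error}, Lemma \ref{Lem:spurious} gives
\[
u<X(t)\le\|X\|\le W_t\qquad\text{and}\qquad|\det\nabla^2X_{|J}(t)|\le\|X\|^k\le W_t^k.
\]
Each such point therefore contributes at least $1$ to the sum in Lemma \ref{Lem:count}. Since $X(t)$ and $W_t$ are independent, the left side of \eqref{Eq:main} is at most
\[
C\sum_J\int_J\P\{X(t)>u\}\,\E\big\{W_t^{\dim J}\one\{W_t>u\}\big\}\,dt.
\]
By \eqref{Eq:Fernique} and \eqref{Eq:norms}, there is $\beta>0$ with $\sup_t\E e^{2\beta W_t^2}<\infty$. For $x\ge0$ and $0\le k\le N$ we have $x^k\one\{x>u\}\le Ce^{-\beta u^2}e^{2\beta x^2}$. This proves \eqref{Eq:main}.

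Finally, $0<\P\{X(t)\ge u\}\le\P\{\sup_TX\ge u\}$ for every $t$. So \eqref{Eq:main} gives
\[
\E\{\chi(A_u(X,T))\}=\P\Big\{\sup_TX\ge u\Big\}\big(1+O(e^{-\beta u^2})\big),
\]
and dividing by the last factor yields \eqref{Eq:approx}.
\end{proof}

\subsection{Gaussian Fields on Manifolds and Convex Sets}

We now consider two further kinds of parameter set.
\begin{itemize}
\item[(i)] $T\subset\R^N$ is compact and convex, with non-empty interior and smooth boundary. Its faces are the interior and $\partial T$, and outward points are defined as before.
\item[(ii)] $T$ is a compact smooth Riemannian manifold without boundary. Its only face is $T$, and outward means critical.
\end{itemize}
Gradients, Hessians and volume on a face are the Riemannian ones. The Morse formula \eqref{Eq:Morse} holds in both cases [Adler and Taylor (2007), Corollary 9.3.5]. In \eqref{Eq:regular}, the last condition now says that the normal derivative is non-zero at critical points in $\partial T$, and it is void in case (ii).

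\begin{theorem}\label{Thm:other}
Theorem \ref{Thm:main} remains true when $T$ is as in {\rm(i)} or {\rm(ii)}.
\end{theorem}

\begin{proof}
We list the changes. The residual $Y_t$ does not depend on the orthonormal basis in which $\nabla X_{|J}(t)$ is written. Its independence and continuity properties can therefore be checked in local frames, and the uniform bounds follow by compactness.

In Lemma \ref{Lem:count}, substitute $s=\exp_t(\ep z)$, where $\exp_t$ is the exponential map of $J$. At a critical point, $\ep^{-1}|\nabla X_{|J}(s)|\to|\nabla^2X_{|J}(t)z|$, and the Jacobian of $\exp_t$ at $\ep z$ tends to $1$. The same lower bound results. In Lemma \ref{Lem:Morse}, use the normal derivative in place of $X_j$.

In case (i), Lemmas \ref{Lem:corr} and \ref{Lem:spurious} are unchanged, since they use only that $T$ is compact and convex. The Hessian along $\partial T$ differs from the restricted Euclidean Hessian by the normal derivative times the second fundamental form. Its norm is thus at most $C\|X\|$, and the proof of Theorem \ref{Thm:main} applies after enlarging $K$.

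In case (ii), replace $|s-t|$ by the minimum $\rho(s,t)$ of $1$ and the geodesic distance, with $\rho=1$ between different components. Integration along a minimizing geodesic when $\rho<1$, and the trivial bound when $\rho=1$, give
\[
|f(s)-f(t)|\le2\|f\|\rho(s,t),\qquad\text{and}\qquad|f(s)-f(t)|\le2\|f\|\rho(s,t)^2\ \text{ if }\nabla f(t)=0.
\]
The first bound dominates $D_n$ in Lemma \ref{Lem:corr}. When $s=t$ in that proof, take $e$ to be a limit of the initial unit velocities of minimizing geodesics from $t_n$ to $s_n$. The second bound gives \eqref{Eq:Taylor} with $2$ in place of $\frac12$. The rest of the proof is unchanged.
\end{proof}

\begin{remark}\label{Rem:rate}
In case (ii), one more factor in the weight gives an explicit exponent. Put
\[
V_t=\sup_{s\ne t}\frac{Y_t(s)}{1-r_t(s)},\qquad\sigma_c^2=\sup_{s,t:\,s\ne t}\frac{\Var Y_t(s)}{(1-r_t(s))^2}.
\]
Here $Y_t(t)=0$ and $\nabla Y_t(t)=0$. By Lemma \ref{Lem:corr} and \eqref{Eq:norms}, the quotients defining $V_t$ are therefore bounded in absolute value by $C\|X\|$. The Borell--TIS inequality [Adler and Taylor (2007), Theorem 2.1.1] then gives $\P\{V_t>u\}\le\exp\{-(u-C)^2/(2\sigma_c^2)\}$ for $u>C$, uniformly in $t$.

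The function $t\mapsto V_t$ is lower semicontinuous, and the equality in \eqref{Eq:Taylor} shows that $X(t)\le V_t$ at spurious points. So we may multiply $w(t)$ by $\one\{V_t>u\}$. Since all moments of $W_t$ are bounded uniformly in $t$, H\"older's inequality yields \eqref{Eq:main} for every $\beta<1/(2\sigma_c^2)$. This is the exponent obtained for centered fields by Taylor et al. (2005, Theorem 4.3), and it does not depend on the mean.
\end{remark}

\end{document}
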